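\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal Polarization Conversion by a Uniaxial Optical Lattice
within a Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how efficiently, and over how wide a band, a planar lattice of
oriented atomic dipoles can convert TE into TM light when the cavity mirrors
are arbitrary passive structures that do not mix polarizations themselves.
The conversion spectrum obeys a sum rule which contains no mirror parameter
other than their distance, and which needs no single-mode, rotating wave or
Markov approximation. For lossless atoms we construct mirrors that give
complete conversion on a whole frequency interval. Its width is
$2\sqrt2\,g$, where $g$ is the excitation-photon coupling, and this is the
largest possible, up to relative corrections of the order of the radiative
line width times the cavity transit time. When that product is small, the
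optimal bandwidth at efficiency $\eta_0$ is
$2g(\pi/\arcsin\sqrt{\eta_0})^{1/2}$, and the sum rule is the only
restriction on symmetric conversion spectra.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in a two-dimensional Mott insulator, with their transition
dipoles aligned by external fields, form a uniaxial crystal one atom thick.
Zoubi and Ritsch \cite{Zoubi} showed that inside a planar cavity such a
lattice mixes the TE and TM photons, so that TE light leaves the cavity
partly TM polarized. They kept one longitudinal mode and used two identical,
frequency independent mirrors. In this setting at most one quarter of the
power is converted in each direction, as for a free standing metasurface
\cite{Monticone,Arbabi}.

Atomic arrays have since been shown to reflect strongly
\cite{Bettles,Shahmoon,Rui} and have been proposed as wave plates
\cite{Ballantine,Bassler}. High conversion efficiency is also known. It is
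obtained with an anisotropic layer above a ground plane
\cite{Markovich,Grady} or between crossed gratings \cite{Grady}, and photonic
crystal slabs convert completely at isolated wave vectors for each frequency
\cite{Guo}. In the related problem of the atom-photon phase gate \cite{Duan},
the cavity damping is tuned to cancel the leading frequency dependence
\cite{Utsugi,Kikura}, and flat conversion spectra have been optimized for
resonator chains with all couplings bounded \cite{Wang}. General bandwidth
limits follow from causality \cite{Fano,Rozanov,Bernland,Miller}. The limit
of Rozanov and its recent multichannel form \cite{Han} can be applied to the
unconverted reflection, but they grow with the thickness of the whole device
and do not involve the atoms. To our knowledge, the best spectrum that a
given lattice can deliver when the mirrors are free has not been determined.

Here we solve this problem. We derive a sum rule for the conversion spectrum
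between arbitrary mirrors, construct a converter whose efficiency is exactly
one on a band of nearly maximal width, and obtain the optimal bandwidth at
every efficiency. In contrast to limits of the Bode-Fano type, the optimal
bandwidth stays finite as the allowed error tends to zero.

Our tool is the phase of the atomic response. Its use comes from the trace
formulas for Krein's spectral shift function \cite{Gesztesy}. With this
function Remling \cite{Remling} showed that a tight-binding chain which is
reflectionless on an interval of length $B$ has no hopping amplitude below
$B/4$. In the single-mode limit and at unit efficiency our bound reduces to
an inequality of that kind. To treat real mirrors at a finite distance we use
the delay of their echo, as is done in local inverse spectral theory
\cite{Simon}.

Section II presents the lattice and the mirrors. The sum rule is derived in
section III and the complete converter in section IV. Section V gives the
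optimal spectra and numerical examples, and section VI is a summary.

\section{An anisotropic optical lattice between arbitrary mirrors}

The lattice lies in the plane $z=0$, with lattice constant $a$ and one atom
per site. The transition has frequency $\omega_A$, an in-plane dipole $\mu$,
and a phenomenological damping rate $\Gamma\ge0$. The direction of the dipole
has the components $\sin\theta$ and $\cos\theta$ along the TE $(s)$ and TM
$(p)$ polarizations. As in \cite{Zoubi}, the response is linear and only the
zeroth diffraction order is kept, with the dipole-dipole shift included in
$\omega_A$. We take normal incidence and the time dependence
$e^{-i\omega t}$.

The mirrors fill parts of $z\ge L/2$ $(j=1)$ and $z\le-L/2$ $(j=2)$, with
vacuum between them. We define
\begin{equation}
\tau=\frac Lc,\quad
\gamma=\frac{\omega_A\mu^2}{2\hbar\epsilon_0ca^2},\quad
g^2=\frac{2\gamma}{\tau},\quad \sigma=\gamma\tau .
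\end{equation}
Here $\gamma$ is the radiative half width of the lattice in free space, and
for $\omega_A\tau=\pi$ the quantity $g$ is the excitation-photon coupling of
\cite{Zoubi}. The detuning is measured by
\begin{equation}
\Delta(\omega)=\frac{\omega^2-\omega_A^2}{2\omega},
\end{equation}
which is close to $\omega-\omega_A$ near resonance.

Seen from inside, mirror $j$ has the reflection coefficient
$r_{j\nu}(\omega)$ for the polarization $\nu=s,p$. We require only that it
preserve these polarizations and be causal and passive. Thus $r_{j\nu}$ is
analytic for ${\rm Im}\,\omega>0$, with
\begin{equation}\label{adm}
|r_{j\nu}|\le1,\qquad r_{j\nu}(-\omega^*)=r_{j\nu}(\omega)^*,
\end{equation}
and on the real axis the transmission in either direction obeys
$|t_{j\nu}|^2\le1-|r_{j\nu}|^2$, with equality for a lossless mirror. We call
such mirrors admissible. They may absorb, differ for $s$ and $p$, and have
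any thickness and any number of resonances. Referred to the lattice plane,
the reflection coefficients are $\rho_{j\nu}=e^{i\omega\tau}r_{j\nu}$.

The dipole moment per unit area obeys
$(\omega_A^2-\omega^2-2i\Gamma\omega)P=4\epsilon_0c\gamma E$, where $E$ is the
total field along the dipole. It radiates the amplitude
$A=i\omega P/2\epsilon_0c$ to both sides, so that
$(\Delta+i\Gamma)A=-i\gamma E$. After summing the multiple reflections, a
radiated component $A_\nu$ sends the amplitude
$A_\nu(1+\rho_{2\nu})/(1-\rho_{1\nu}\rho_{2\nu})$ towards mirror 1, and
produces at $z=0$ the field $\zeta_\nu A_\nu$, where
\begin{equation}
\zeta_\nu=\frac{(1+\rho_{1\nu})(1+\rho_{2\nu})}{1-\rho_{1\nu}\rho_{2\nu}}
=\frac{2i}{m_{1\nu}+m_{2\nu}},
\end{equation}
and $m_{j\nu}=i(1-\rho_{j\nu})/(1+\rho_{j\nu})$. A unit $s$ wave incident on
mirror 1 produces in the empty cavity a field $E_0$ at $z=0$, with
$|E_0|=|t_{1s}(1+\rho_{2s})/(1-\rho_{1s}\rho_{2s})|$. Hence
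\begin{equation}\label{u}
A=\frac{-i\gamma E_0\sin\theta}{u+i\Gamma},\qquad u=\Delta+i\gamma\zeta,
\end{equation}
where $\zeta=\zeta_s\sin^2\theta+\zeta_p\cos^2\theta$.

The conversion efficiency $\eta=R_p+T_p$ is the fraction of the incident
power which leaves with $p$ polarization. To evaluate it we introduce
\begin{equation}
w_{1\nu}=\frac{(1-|\rho_{1\nu}|^2)\,|1+\rho_{2\nu}|^2}
{|1-\rho_{1\nu}\rho_{2\nu}|^2},
\end{equation}
and $w_{2\nu}$ with the mirrors exchanged. From
${\rm Im}\,m=(1-|\rho|^2)/|1+\rho|^2$ we get
$w_{1\nu}+w_{2\nu}=2\,{\rm Re}\,\zeta_\nu$. Passivity gives
$|E_0|^2\le w_{1s}$, $R_p\le w_{1p}|A|^2\cos^2\theta$ and
$T_p\le w_{2p}|A|^2\cos^2\theta$, all with equality for lossless mirrors.
Using $4xy\le(x+y)^2$ and ${\rm Im}\,u=\gamma\,{\rm Re}\,\zeta\ge0$, we find
\begin{eqnarray}\label{point}
\eta&\le&\frac{4\gamma^2\sin^2\theta\cos^2\theta\;
{\rm Re}\,\zeta_s\,{\rm Re}\,\zeta_p}{|u+i\Gamma|^2}\nonumber\\
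&\le&\frac{({\rm Im}\,u)^2}{|u+i\Gamma|^2}\le\sin^2\delta ,
\end{eqnarray}
where $\delta=\arg u\in[0,\pi]$.

Two cases with lossless, polarization independent mirrors are of interest. If
mirror 2 is a perfect conductor, $r_2=-1$, then $w_2=0$ and
\begin{equation}\label{one}
\eta=R_p=\sin^22\theta\;\frac{({\rm Im}\,u)^2}{|u+i\Gamma|^2}.
\end{equation}
For $\theta=\pi/4$ and $\Gamma=0$ this one-sided cavity has exactly
$\eta=\sin^2\delta$. If the mirrors are identical, as in \cite{Zoubi}, then
$w_1=w_2$, and $R_p$ and $T_p$ each equal one quarter of the right side of
Eq.~(\ref{one}).

Oblique incidence at a fixed angle $\vartheta$ leads to the same equations
for flux normalized amplitudes, if Eq.~(\ref{adm}) holds at that angle. With
$\gamma_s=\gamma\sin^2\theta/\cos\vartheta$ and
$\gamma_p=\gamma\cos^2\theta\cos\vartheta$, one replaces $\gamma$ by
$\gamma_s+\gamma_p$, $\tan^2\theta$ by $\gamma_s/\gamma_p$, and $\tau$ by
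$\tau\cos\vartheta$.

We shall need the standard properties of Herglotz functions, that is, of
functions $F$ which are analytic with ${\rm Im}\,F\ge0$ in the upper half
plane \cite{Herglotz}. They are exactly the functions
\begin{equation}\label{rep}
F(\omega)=c_0+c_1\omega+\int\Big(\frac1{x-\omega}-\frac x{1+x^2}\Big)
d\lambda(x),
\end{equation}
with $c_0$ real, $c_1=\lim_{y\to\infty}F(iy)/iy\ge0$, and $\lambda$ a positive
measure for which $1/(1+x^2)$ is integrable. A real pole with residue $-c$ is
a point mass $c$ of $\lambda$. Removing part of the linear term or of the
measure therefore leaves a Herglotz function. Sums, compositions, $-1/F$ and
$\sqrt{F_1}\sqrt{F_2}$ are again Herglotz. If $F\not\equiv0$, it has finite
nonzero boundary values almost everywhere, and
\begin{equation}\label{growth}
|F(\omega)|^{\pm1}\le C\,(1+|\omega|^2)/{\rm Im}\,\omega .
\end{equation}
The functions $\Delta$, $m_{j\nu}$, $i\zeta$ and $u$ are all Herglotz.

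\section{A sum rule for the polarization mixing}

Without mirrors $u$ becomes $u_0=\Delta+i\gamma$, with phase $\delta_0$. The
atoms receive no echo from the mirrors before the time $\tau$, and this ties
$\delta$ to $\delta_0$. Indeed $|\rho_{j\nu}|\le e^{-\tau{\rm Im}\,\omega}$, so
$\zeta-1=O(e^{-\tau{\rm Im}\,\omega})$ uniformly for large ${\rm Im}\,\omega$.
The function $f=\ln u-\ln u_0$ is analytic in the upper half plane, has
$|{\rm Im}\,f|\le\pi$, and for some $y_0$ obeys
\begin{equation}\label{f}
|f(\omega)|\le C\,e^{-\tau{\rm Im}\,\omega}/|\omega|,\qquad
{\rm Im}\,\omega\ge y_0 .
\end{equation}

We take any real, continuously differentiable function $\phi$ on
$[0,\tau/2]$, and define
\begin{equation}
K(\omega)=\int_0^{\tau/2}\phi(t)\sin\omega t\;dt,\qquad \psi=\Delta K^2 .
\end{equation}
As $K(0)=0$, the function $\psi$ is entire. On the real axis it has the sign
of $\Delta$, and an integration by parts in $K$ gives
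\begin{equation}\label{psi}
|\psi(\omega)|\le C\,e^{\tau|{\rm Im}\,\omega|}/(1+|\omega|).
\end{equation}
The exponentials in Eqs.~(\ref{f}) and (\ref{psi}) cancel in $\psi f$.

Let $\psi_\varepsilon=\psi/(1+\varepsilon^2\omega^2)$, and
$0<y<y_0<1/\varepsilon$. By Eqs.~(\ref{growth}), (\ref{f}) and (\ref{psi}),
$\psi_\varepsilon f=O(|\omega|^{-3}\ln|\omega|)$ at infinity in the half plane
${\rm Im}\,\omega\ge y$. Closing the contour upwards, we get
\begin{equation}\label{res}
\int_{{\rm Im}\,\omega=y}\psi_\varepsilon f\,d\omega
=\frac\pi\varepsilon\,\psi(i/\varepsilon)f(i/\varepsilon)=O(\varepsilon).
\end{equation}
We take the imaginary part and let $y\to0$ at fixed $\varepsilon$. Since
$\psi_\varepsilon$ is real on the axis, Cauchy's estimate for its derivative
gives ${\rm Im}\,\psi_\varepsilon=O[y(1+|\omega|)^{-3}]$, while
Eq.~(\ref{growth}) gives ${\rm Re}\,f=O[|\ln y|+\ln(2+|\omega|)]$. The
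integral of their product tends to zero. The other term,
${\rm Re}\,\psi_\varepsilon\,{\rm Im}\,f$, converges by dominated convergence.
We are left with
\begin{equation}\label{eps}
\int_{-\infty}^\infty\psi_\varepsilon\,(\delta-\delta_0)\,d\omega
=O(\varepsilon).
\end{equation}

Now we set $\beta=\delta$ where $\Delta>0$, and $\beta=\pi-\delta$ where
$\Delta<0$. In free space this angle is $\beta_0=\arctan(\gamma/|\Delta|)$, and
$\psi(\delta-\delta_0)=|\psi|(\beta-\beta_0)$. Both $\beta$ and $\beta_0$ are
nonnegative and even in $\omega$, and $|\psi|\beta_0\le\gamma K^2$ is
integrable. Monotone convergence in Eq.~(\ref{eps}) gives the identity
\begin{equation}\label{identity}
\int_0^\infty K^2|\Delta|\,\beta\,d\omega
=\int_0^\infty K^2|\Delta|\arctan\frac{\gamma}{|\Delta|}\,d\omega .
\end{equation}
The mirrors can move the phase $\beta$ from one frequency to another, but
they cannot change any of these averages.

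By Eq.~(\ref{point}), $\sin\beta\ge\sqrt\eta$, and so
$\beta\ge\arcsin\sqrt\eta$. With $\arctan x\le x$ and Parseval's relation we
obtain the sum rule
\begin{equation}\label{sum}
\int_0^\infty K^2|\Delta|\arcsin\sqrt\eta\;d\omega
\le\frac{\pi\gamma}2\int_0^{\tau/2}\phi^2\,dt .
\end{equation}
It holds for all admissible mirrors and all $L$, $\gamma$, $\Gamma$ and
$\theta$.

From here on we take the half wave length cavity of \cite{Zoubi}, with
$\omega_A\tau=\pi$. The choice $\phi=2\sin\omega_At$ gives
$K=-\cos(\omega\tau/2)/\Delta$, and
\begin{equation}\label{half}
\int_0^\infty\frac{\cos^2(\omega\tau/2)}{|\Delta|}\,
\arcsin\sqrt\eta\;d\omega\le\frac{\pi g^2\tau^2}4 .
\end{equation}

Suppose that $\eta\ge\eta_0$ on a band $[\omega_A-b_-,\omega_A+b_+]$, with
$b_\pm\ge0$ and width $B=b_++b_-$. We write
\begin{equation}
\alpha=\arcsin\sqrt{\eta_0},\qquad D=\omega-\omega_A,
\end{equation}
and assume first that $B\tau\le1$. From $\sin^2x\ge x^2(1-x^2/3)$ and
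$D/(D+2\omega_A)\ge D/2\omega_A-D^2/2\omega_A^2$, the weight in
Eq.~(\ref{half}) satisfies on the band
\begin{eqnarray}
&&\frac{\sin^2(D\tau/2)}{|D|}\Big(1+\frac D{D+2\omega_A}\Big)\nonumber\\
&&\qquad\ge\frac{\tau^2|D|}4\Big(1+\frac D{2\omega_A}-\frac{D^2\tau^2}6\Big).
\end{eqnarray}
With $d=|b_+-b_-|$, its integral over the band is at least
\begin{equation}
\frac{\tau^2}4\Big[\frac{B^2+d^2}4-\frac{dB^2}{6\omega_A}
-\frac{B^4\tau^2}{24}\Big].
\end{equation}
We minimize over $d$ and use $1/9\pi^2+1/6<1/5$, to get
\begin{equation}\label{pre}
B^2\,(1-B^2\tau^2/5)\le4\pi g^2/\alpha .
\end{equation}
For $\sigma<\alpha/10\pi$ this excludes $B\tau=1$. It then excludes
$B\tau>1$ too, since such a band contains one with $B\tau=1$. Equation
(\ref{pre}) now gives $B^2\tau^2\le10\pi\sigma/\alpha$, and substituting this
back we find
\begin{equation}\label{bound}
B\le2g\sqrt{\frac{\pi}{\alpha-2\pi\sigma}},\qquad\sigma<\frac\alpha{10\pi}.
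\end{equation}
We denote by $B_{\max}(\eta_0)$ the supremum of such widths over all
admissible mirrors and all $\theta$, for $\Gamma=0$.

\section{Complete conversion on a finite band}

We turn to the construction, in a one-sided cavity with $\theta=\pi/4$,
$\Gamma=0$ and $\sigma\le1$. Here
\begin{equation}\label{um}
u=\Delta-\frac{2\gamma}{m_1+m_2},\qquad m_2=-\cot\frac{\omega\tau}2,
\end{equation}
and $\eta=1$ wherever $u^2<0$. We first write down a function $u$ whose square
is real on the real axis, and then show that it comes from an admissible
mirror at $z=L/2$.

Let $Q=\tan(\omega\tau/2)$ and $H=\sigma(H_1+H_2)$, where
\begin{eqnarray}
H_1&=&\frac1{2\tau\Delta}+\frac Q4
=\frac1\tau\sum_{l=3,5,\ldots}\frac{\omega}{l^2\omega_A^2-\omega^2},\nonumber\\
H_2&=&\frac1{4\pi}\,\frac1{\cot(\omega\tau/2)-\omega/\omega_A}.
\end{eqnarray}
The series is the partial fraction expansion of the tangent without its first
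term. Both $H_1$ and $H_2$ are odd meromorphic Herglotz functions of
$\omega\tau$ alone, regular at $\omega_A$. Since
$\sum_{l=3,5,\ldots}1/(l^2-1)=1/4$, we have
$H_1(\omega_A)=-H_2(\omega_A)=1/4\pi$, and so $H(\omega_A)=0$. We define
\begin{equation}\label{design}
h=\frac{Q+H}{1-QH},\qquad
u=\sqrt\Delta\,\sqrt{\Delta-\frac{\gamma^2}\Delta+2\gamma h},
\end{equation}
with principal roots in the upper half plane. The relation
\begin{equation}
\frac{1+ih}{1-ih}=e^{i\omega\tau}\,\frac{1+iH}{1-iH}
\end{equation}
shows that $h$ is Herglotz, and that $h=i+O(e^{-\tau{\rm Im}\,\omega})$
uniformly for large ${\rm Im}\,\omega$. Hence $u$ is Herglotz, with
${\rm Re}\,(u/\Delta)>0$. As $u^2-(\Delta+i\gamma)^2=2\gamma\Delta(h-i)$, we
have in the same limit
\begin{equation}\label{echo}
u=\Delta+i\gamma+O(e^{-\tau{\rm Im}\,\omega}).
\end{equation}
According to Eq.~(\ref{um}), the required mirror is
\begin{equation}\label{mirror}
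m_1=\frac{2\gamma}{\Delta-u}+\cot\frac{\omega\tau}2,\qquad
r_1=e^{-i\omega\tau}\,\frac{i-m_1}{i+m_1}.
\end{equation}

To prove that it is passive we examine the poles $\omega_n=2n\omega_A$ of the
cotangent, where $n$ is any integer. The definitions give
\begin{equation}
\frac{u^2-\Delta^2}{2\gamma\Delta}
=Q\left[\frac{1+H^2}{1-QH}+\frac\sigma4
+\frac{\sigma}{4\pi(1-Q\omega/\omega_A)}\right].
\end{equation}
At $\omega_n$ we have $Q=0$, and therefore $u/\Delta\to1$. It follows that
$u-\Delta$ is regular there, also for $n=0$, with a simple zero of slope
$\sigma s_n/2$, where
\begin{equation}
s_n=1+H(\omega_n)^2+\frac\sigma4+\frac\sigma{4\pi}.
\end{equation}
Here $H(0)=0$, and
$|H(\omega_n)|=\gamma/2|\Delta(\omega_n)|\le2\sigma/3\pi$ for $n\ne0$. Thus
$1<s_n<2$.

By Eq.~(\ref{echo}) and the regularity of $u-\Delta$ at zero, the
representation (\ref{rep}) of $u$ contains both terms of
$\Delta=\omega/2-\omega_A^2/2\omega$. So $u-\Delta$ is Herglotz, and so is
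$2\gamma/(\Delta-u)$. The latter has the point masses $4/(\tau s_n)>2/\tau$ at
the points $\omega_n$. The function $-\cot(\omega\tau/2)$ has no linear term,
and its measure consists of the masses $2/\tau$ at the same points. The
difference $m_1$ is therefore Herglotz, and $\rho_1=(i-m_1)/(i+m_1)$ is
analytic and bounded by one.

Next we check the delay. Equation (\ref{echo}) gives
$m_1=i+O(e^{-\tau{\rm Im}\,\omega})$, so $r_1=e^{-i\omega\tau}\rho_1$ is
bounded for large ${\rm Im}\,\omega$. It is also bounded in every strip above
the real axis, and its boundary values have modulus at most one. By the
maximum principle for bounded analytic functions, $|r_1|\le1$. Finally
$u(-\omega^*)=-u(\omega)^*$, which gives the symmetry in Eq.~(\ref{adm}). The
mirror is admissible.

It remains to locate the band. For small $\sigma$, positive $\omega$ and
$|\Delta|\le2g$ we have $\tau\Delta=O(\sqrt\sigma)$, and
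\begin{equation}
\Delta Q=-\frac2\tau+4H_1\Delta=-\frac2\tau+\frac\Delta\pi+O(\tau\Delta^2).
\end{equation}
Because $H(\omega_A)=0$, we also have $H=O(\sigma\tau\Delta)$ and
$QH=O(\sigma)$. Substitution in $u^2=\Delta^2-\gamma^2+2\gamma\Delta h$ gives,
uniformly in this range,
\begin{equation}
u^2=(\Delta+\gamma/\pi)^2-2g^2\,[1+O(\sigma)] .
\end{equation}
The error term is real. Hence $u^2<0$, and $\eta$ is exactly one, on an
interval around $\omega_A$ of width $2\sqrt2\,g[1+O(\sigma)]$. The change of
variable $\omega=\Delta+(\Delta^2+\omega_A^2)^{1/2}$ alters this width only by
a factor $1+O(\gamma/\omega_A)=1+O(\sigma)$. Comparison with
Eq.~(\ref{bound}) for $\alpha\to\pi/2$ yields
\begin{equation}\label{main}
\lim_{\eta_0\to1}B_{\max}(\eta_0)=2\sqrt2\,g\,[1+O(\sigma)] .
\end{equation}
The widest band of complete conversion is $\sqrt2$ times the splitting $2g$
between the upper and lower polaritons.

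The ideal mirror (\ref{mirror}) is opaque on whole intervals, like a
semi-infinite crystal, so it has to be understood as a limit of finite
structures. To obtain them we expand $r_1$ in powers of
$(\omega_A+i\omega)/(\omega_A-i\omega)$. The Fej\'er means of this series are
rational functions that obey Eq.~(\ref{adm}). They converge to $r_1$ almost
everywhere, and uniformly on closed subintervals of the band, where $r_1$ is
continuous and $|r_1|<1$. By Darlington's theorem \cite{Darlington}, every
rational function obeying Eq.~(\ref{adm}) is the reflection coefficient of a
finite, causal, lossless and reciprocal two-port. For these mirrors $\eta$
converges uniformly on the subintervals. Equation (\ref{main}) thus holds, at
fixed $\sigma$, for finite lossless mirrors as well.

The same spectrum can be had in transmission, in the crossed arrangement of
\cite{Grady}. We take $r_{1s}=r_{2p}=r_1$ and $r_{1p}=r_{2s}=-1$. Then
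$\zeta_s=\zeta_p$ and $u$ are unchanged, while $w_{1p}=w_{2s}=0$, so that
$T_p=1$ on the band.

\section{Optimal linear optical spectra}

For atoms in a microcavity $\sigma$ is very small. We therefore consider the
limit $\tau\to0$ at fixed $g$, with $\omega_A=\pi/\tau$ and
$\gamma=g^2\tau/2$, and regard $\eta$ as a function of $\Delta$. By Fatou's
lemma and Eq.~(\ref{half}), every almost everywhere limit of conversion
spectra obeys
\begin{equation}\label{single}
\int_{-\infty}^\infty|\Delta|\arcsin\sqrt{\eta(\Delta)}\;d\Delta\le\pi g^2 .
\end{equation}
We now show that for $\Gamma=0$ every even measurable function
$0\le\eta\le1$ which satisfies Eq.~(\ref{single}) is such a limit.

We use the one-sided cavity with $\theta=\pi/4$. Let $\Lambda$ be any Herglotz
function with $\Lambda(-z^*)=-\Lambda(z)^*$. The mirror
\begin{equation}\label{lam}
r_1(\omega)=-\exp\left[2i\tau\Lambda(\Delta(\omega))\right]
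\end{equation}
is admissible, and gives $m_1=\tan(D\tau/2+\tau\Lambda)$ and
$m_2=\tan(D\tau/2)$. As $\tau\to0$, Eq.~(\ref{um}) tends almost everywhere to
\begin{equation}\label{U}
U(\Delta)=\Delta-\frac{g^2}{\Delta+\Lambda(\Delta)} .
\end{equation}
The convergence is uniform on closed intervals where $\Lambda$ is continuous
and ${\rm Im}\,\Lambda>0$. A constant $\Lambda=i\kappa$ describes an ordinary
cavity mode with damping rate $\kappa$, and for $\Lambda=0$ the zeros of $U$
are the polaritons $\Delta=\pm g$.

For a given target, not zero almost everywhere, we set
$\beta=\arcsin\sqrt\eta$ and
\begin{equation}\label{synth}
U(z)=z\,\exp\left[\frac2\pi\int_0^\infty\frac{x\,\beta(x)}{x^2-z^2}\,dx\right].
\end{equation}
The phase of $U$ is the Poisson integral of the function equal to $\beta$ for
$x>0$ and to $\pi-\beta$ for $x<0$. So $U$ is Herglotz, and
$\sin^2(\arg U)=\eta$ almost everywhere on the axis. Along the imaginary axis
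dominated convergence gives
\begin{equation}
U=z-\frac{g_1^2}z+o(1/z),\qquad
g_1^2=\frac1\pi\int_{-\infty}^\infty|x|\,\beta\,dx,
\end{equation}
a trace formula of the type found in \cite{Gesztesy,Remling}. Thus $U-z$ is
Herglotz, and $1/(z-U)$ is Herglotz with the linear term $z/g_1^2$. Equation
(\ref{single}) says that $g_1\le g$. Therefore
\begin{equation}
\Lambda(z)=\frac{g^2}{z-U(z)}-z
\end{equation}
is Herglotz, and it has the required symmetry. The mirror (\ref{lam}) with
this $\Lambda$ produces the target spectrum, as claimed.

In particular, let $\eta_0<1$ and $\alpha B^2/4<\pi g^2$. We can choose an
even, continuous, piecewise linear $\beta$ of compact support, with values in
$[0,\pi/2]$, such that $\beta(0)=\pi/2$, $\beta>\alpha$ for $|x|\le B/2$, and
$g_1\le g$. The boundary phase of $U$ is then Lipschitz, also at zero, so its
harmonic conjugate is continuous. Hence $U$ is continuous and nonzero on the
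band, with ${\rm Im}\,U>0$. The convergence to Eq.~(\ref{U}) is then uniform
there, and $\eta>\eta_0$ on the band for small $\sigma$. Together with
Eq.~(\ref{bound}) we get
\begin{equation}\label{trade}
\lim_{\sigma\to0}\frac{B_{\max}(\eta_0)}g
=2\sqrt{\frac\pi{\arcsin\sqrt{\eta_0}}} .
\end{equation}
By the approximation of section IV, finite lossless mirrors suffice here too.

The optimum at unit efficiency has a simple meaning. Taking $\beta=\pi/2$ for
$|x|<\sqrt2\,g$, and zero elsewhere, we find $U=\sqrt{z^2-2g^2}$ and
$\Lambda=(U-z)/2$. This mirror is a semi-infinite chain of resonators with
hopping $g/\sqrt2$. At $\theta=\pi/4$ the atomic excitation couples with the
same strength $g/\sqrt2$ to the $s$ and to the $p$ cavity photon. The $s$
modes, the excitation and the $p$ modes then form one uniform chain, along
which a photon travels without reflection.

A few resonators already come close to this limit. With $n$ optical
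resonators, including the one that holds the atoms, the chain has $N=2n+1$
sites, and we can use the classical Chebyshev filter \cite{Matthaei}. Its
transmission is at least $\eta_0=\tanh^2Nb$ on a band of width $B$, if the end
sites have the damping rate $B\sinh b/[4\sin(\pi/2N)]$ and the couplings are
\begin{equation}
J_l^2=\frac{B^2}{16}\,
\frac{\sinh^2b+\sin^2(l\pi/N)}
{\sin\frac{(2l-1)\pi}{2N}\,\sin\frac{(2l+1)\pi}{2N}},
\end{equation}
for $l=1,\ldots,N-1$. The filter is symmetric, so one polarization
independent mirror supplies both of its halves. Setting
$J_n=J_{n+1}=g/\sqrt2$ gives
\begin{equation}\label{cheb}
B_n=4g\left[1+\frac{\cosh2b}{\cos(\pi/N)}\right]^{-1/2}.
\end{equation}
The case $n=1$ is an ordinary one-sided cavity, whose width shrinks as
$(1-\eta_0)^{1/6}$. Table \ref{tab} compares these designs with the optimum.

\begin{table}
\caption{\label{tab}Conversion bandwidth in units of $g$, for $\Gamma=0$ and
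$\sigma\to0$, from Eqs.~(\ref{cheb}) and (\ref{trade}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\eta_0$ & $n=1$ & $n=2$ & $n=3$ & best of all mirrors\\
\hline
$0.99$   & 1.37 & 2.22 & 2.51 & 2.92\\
$0.9999$ & 0.67 & 1.60 & 2.10 & 2.84\\
$\to1$   & 0    & 0    & 0    & 2.83\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an example we take the atomic parameters of \cite{Zoubi}, namely
$\omega_A/2\pi=2.5\times10^{14}$~Hz, $\mu=2\,e$\AA\ and $a=0.2\ \mu$m, with
the resonant distance $L=\pi c/\omega_A=0.60\ \mu$m. Then
$\gamma/2\pi=11.5$~MHz, $g/2\pi=42.7$~GHz and $\sigma=1.4\times10^{-7}$. The
band of complete conversion is $121$~GHz wide. With atomic damping,
Eq.~(\ref{one}) gives for the uniform chain
\begin{equation}
\eta=\left[1+\frac\Gamma{\sqrt{2g^2-\Delta^2}}\right]^{-2},\qquad
|\Delta|<\sqrt2\,g .
\end{equation}
For $\Gamma/2\pi=10^8$~Hz the efficiency exceeds $0.99$ over $114$~GHz. By
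Eq.~(\ref{bound}), no admissible mirrors reach this efficiency over more than
$125$~GHz.

\section{Summary}

We studied the conversion of TE into TM light by a uniaxial optical lattice
between arbitrary polarization preserving mirrors. The vacuum gap around the
atoms fixes weighted averages of the phase of their response, which leads to
the sum rule (\ref{sum}). The explicit mirror (\ref{mirror}) converts all the
light on a finite band, whose width meets the resulting bound up to a
relative correction of order $\gamma L/c$. When this parameter tends to zero,
Eq.~(\ref{single}) characterizes the attainable symmetric spectra, and
Eq.~(\ref{trade}) gives the optimal bandwidth at each efficiency.

The results concern linear response and the zeroth diffraction order. The
upper bounds hold for any atomic damping, while their sharpness is proved for
lossless atoms. At finite damping we have given upper and lower bounds, but
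not the exact optimum.

Only one resonance of a thin polarizable layer enters the derivation, so the
same limits apply to a sheet of oriented molecules or of anisotropic
excitons. According to Eq.~(\ref{one}), turning the dipoles from $\theta=0$ to
$\theta=\pi/4$ switches the conversion from zero to one over the whole band.
Equation (\ref{main}) is thus also the largest optical bandwidth of a lossless
polarization switch of the kind suggested in \cite{Zoubi}.

\end{document}
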